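\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\U}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ad}{\operatorname{Ad}}

\title{Externally definable connected components in NIP groups}
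\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any group definable in an NIP theory. We show that $G^{00}$ is an intersection of externally definable subgroups up to an error which is central in $G^0/G^{00}$, and that there is no error if $G^{00}=G^{000}$. In particular, every semisimple Lie quotient of $G/G^{00}$ is interpretable in the Shelah expansion, and so is the real field as soon as $G^0/G^{00}$ is non-abelian. The central error does occur, already for a semialgebraic group, and naming $G^{00}$ can destroy NIP in $o$-minimal and in superstable theories. This answers questions of Chernikov and of Chernikov, Pillay and Simon.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A group $G$ definable in a saturated NIP structure $\U$ has a smallest type-definable subgroup of bounded index $G^{00}$, and the quotient $G/G^{00}$ is a compact group. This quotient is the main link between NIP groups and classical Lie theory. It is the subject of Pillay's conjecture for $o$-minimal groups \cite{Pi,HPP}, and of much of the topological dynamics introduced by Newelski \cite{Ne09}. However, it is only a hyperdefinable object, so first-order methods do not apply to it directly.

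The Shelah expansion $\U^{\Sh}$, which names all externally definable sets, offers a way around this. It is again NIP \cite{Sh}, and if $G^{00}$ is externally definable then $G/G^{00}$ is an ordinary interpretable group in it. Hrushovski and Pillay proved that this happens when $G$ is definably amenable and $G/G^{00}$ is a Lie group \cite[Section 8]{HP}. In that case $G^{00}$ is the stabilizer of a global type. For a general NIP group there is no such type, and no invariant measure either.

In his study of externally definable groups, Chernikov \cite[Section 3.5]{Ch} asks whether $G^{00}$ is externally definable for every group in an $o$-minimal theory. For general NIP groups one can only hope for an intersection of externally definable subgroups, as $(\Z,+)$ shows, and he asks about the local versions of $G^{00}$ instead. He also repeats \cite[Problem 4.21]{CPS}: does naming $G^{00}$ preserve NIP?

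We determine how far external definability extends, with no amenability assumption. By a \emph{Lie quotient} of $G$ we mean a homomorphism $\pi:G\to L$ onto a compact Lie group which factors continuously through $G/G^{00}$. We write $L^0$ for the identity component of $L$, and $Z(L^0)$ for its center.

\begin{theorem*}[Theorems \ref{thm: center} and \ref{thm: G-compact}]
Let $G$ be a group definable in an NIP theory, and $\pi:G\to L$ a Lie quotient.
\begin{enumerate}
\item The subgroup $\pi^{-1}(Z(L^0))$ is externally definable. If $L^0$ is semisimple, then $\ker\pi$ is externally definable.
\item If $G^{00}=G^{000}$, then there is an externally definable subgroup $E$ with $G^{00}\leq E\leq\ker\pi$.
\end{enumerate}
\end{theorem*}

Let $G^{\ext}$ be the intersection of all externally definable subgroups containing $G^{00}$. The theorem implies that $G^{\ext}/G^{00}$ is always central in $G^0/G^{00}$, and is trivial if $G^{00}=G^{000}$ (Corollary \ref{cor: Gext}). Definably amenable NIP groups satisfy $G^{00}=G^{000}$ \cite{HP}, so (2) contains the result of Hrushovski and Pillay.

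Part (1) gives a converse to Pillay's conjecture. In the Shelah expansion, the simple Lie quotients of an arbitrary NIP group are semialgebraic groups.

\begin{corollary*}[Corollary \ref{cor: field}]
If $\pi:G\to L$ is a Lie quotient with $L$ connected, simple and centerless, then $\U^{\Sh}$ interprets the real field, and $\pi$ is definable in $\U^{\Sh}$ as a map onto a semialgebraic group over this field. Hence $\U^{\Sh}$ interprets $(\R,+,\cdot)$ whenever $G^0/G^{00}$ is non-abelian.
\end{corollary*}

The center cannot be removed from (1), nor the hypothesis from (2). Thus, in full generality, each of the questions above has a negative answer.

\begin{theorem*}[Theorems \ref{thm: RCF}, \ref{thm: o-min IP} and \ref{thm: stable IP}]\leavevmode
\begin{enumerate}
\item There is a semialgebraic group $G$ such that $G/G^{00}$ is a circle and $G^{\ext}=G$.
\item There is a group $G$ definable in an $o$-minimal structure such that $G/G^{00}$ is a circle and $(\U,G^{00})$ interprets $(\R,+,\cdot,\Z)$.
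\item There is a superstable abelian group $G$ such that $(\U,G^{00})$ has IP.
\end{enumerate}
\end{theorem*}

Our substitute for an invariant measure is the Ellis group $K$ of $G$ over a countable model $M$. By a theorem of Chernikov, Gannon and Krupi\'nski \cite{CGK}, it is a compact Hausdorff group. Let $u$ be its identity. The map $f:g\mapsto u*g*u$ from $G(M)$ to $K$ lifts $\pi$. It need not be a homomorphism, but relations between products of its values are externally definable.

For (1), we lift finitely many elements of $L$ to elements of $K$ which centralize the kernel of $K\to L$. Then ``$\pi(g)$ is central'' becomes a commutation relation in $K$, and this relation can be tested on the translates of a single formula.

For (2), we show that the kernel of $K\to G/G^{00}$ is generated in boundedly many steps by the closure of the set of defects $f(gh)f(h)^{-1}f(g)^{-1}$. We then use the Haar measure of $K$ and the VC theorem to take this closure definably. The view of $f$ as a quasi-homomorphism is due to Krupi\'nski and Pillay \cite{KP}, and the passage from Haar measure on $K$ to a Keisler measure comes from \cite{CGK}.

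The paper is organized as follows. Section \ref{sec: prelim} collects the facts we need about external definability and the Ellis group. Sections \ref{sec: semisimple} and \ref{sec: G-compact} prove the two parts of the main theorem for countable theories. Section \ref{sec: examples} contains the counterexamples. In Section \ref{sec: further} we remove the countability assumption and state a remaining question.

\section{Preliminaries}\label{sec: prelim}

\subsection{Notation and connected components}

Throughout, $T$ is a complete NIP theory in a language $\cL$, with monster model $\U$, and $G=G(\U)$ is a definable group. Naming finitely many parameters, we assume that $G$ is $\emptyset$-definable. \emph{Until Section \ref{sec: further}, $\cL$ is countable.}

We write $G^0$ for the intersection of the definable subgroups of finite index. We write $G^{00}$ (respectively, $G^{000}$) for the smallest subgroup of bounded index which is type-definable (respectively, invariant) over a small set. These exist by NIP, see \cite[Chapter 8]{Si}. The compact group $G/G^{00}$ is the inverse limit of its Lie quotients, and its identity component is $G^0/G^{00}$. If $\pi:G\to L$ is a Lie quotient, then the preimages of two disjoint closed subsets of $L$ are separated by a definable set.

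\begin{fact}[{\cite[Section 4]{CPS}}]\label{fac: components}
Let $M\models T$, and let $M'$ be a monster model of $\operatorname{Th}(M^{\Sh})$. Then $G^{000}(M')$ is the same whether it is computed in $T$ or in $\operatorname{Th}(M^{\Sh})$.
\end{fact}

\subsection{Externally definable sets}

A subset of $M^x$ is \emph{externally definable} if it has the form $\varphi(M;b)$, with $\varphi(x;y)\in\cL$ and $b$ in an elementary extension of $M$. A family of sets is \emph{uniformly} externally definable if one formula $\varphi$ serves for all of them. Both notions are preserved by restriction to an elementary submodel. By compactness, a set is externally definable provided that on each finite set it agrees with some member of a fixed uniformly externally definable family.

We need Shelah's theorem \cite{Sh} in its uniform version.

\begin{fact}\label{fac: Shelah}
The projections of the sets in a uniformly externally definable family form a uniformly externally definable family.
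\end{fact}

Indeed, by \cite[Theorem 11]{CS} there is a formula $\psi$, depending only on $\varphi$, such that each finite subset of $\varphi(M;b)$ lies in some $\psi(M;d)\subseteq\varphi(M;b)$ with $d$ in $M$. The criterion above applies to the projections of the sets $\psi(M;d)$.

\begin{lemma}\label{lem: descent}
Let $H_1\leq H_2\leq G$ be arbitrary subgroups. Assume that for every countable $M\prec\U$ there is a subgroup $E_M$, externally definable in $M$, with $H_1\cap G(M)\leq E_M\leq H_2\cap G(M)$. Then there is a subgroup $E$, externally definable in $\U$, with $H_1\leq E\leq H_2$.
\end{lemma}
\begin{proof}
For $\varphi(x;y)\in\cL$, let $\Sigma_\varphi(y)$ consist of the following formulas: $\varphi(g;y)$ for $g\in H_1$; $\neg\varphi(g;y)$ for $g\in G\setminus H_2$; and $\varphi(g;y)\wedge\varphi(h;y)\to\varphi(gh^{-1};y)$ for $g,h\in G$. It suffices to show that some $\Sigma_\varphi$ is consistent. If none is, choose a finite inconsistent subset of each, and a countable $M\prec\U$ containing all of their parameters. The formula defining $E_M$ gives a contradiction.
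\end{proof}

The next fact is \cite[Lemma 4.8]{HP}, see also \cite[Chapter 7]{Si}. The uniformity of $r$ is given by the VC theorem.

\begin{fact}\label{fac: VC}
For every $\varphi(x;y)$ and $\varepsilon>0$ there is $r$ with the following property. For every global Keisler measure $\nu$ in $x$ there are types $q_1,\dots,q_r$ in the support of $\nu$ such that, for all $b\in\U^y$,
\[
\Big|\nu(\varphi(x;b))-\tfrac1r\#\{i:\varphi(x;b)\in q_i\}\Big|\leq\varepsilon .
\]
\end{fact}

\subsection{The Ellis group}\label{sec: Ellis}

Fix a countable $M\prec\U$ and put $\Gamma:=G(M)$. Let $S$ be the compact space of global types on $G$ which are finitely satisfiable in $M$. It contains $\Gamma$ as a dense subset. We write $Y\in p$ when the type $p$ concentrates on the definable set $Y$.

The space $S$ is a semigroup under $p*q:=\tp(ab/\U)$, where $b\models q$ and $a$ realizes the $M$-invariant extension of $p$ to $\U b$. Given $q\in S$ and a definable $Y\subseteq G$, let $c\in G$ realize $q$ over $M$ and the parameters of $Y$. Then
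\begin{equation}\label{eq: right}
Y\in p*q\iff Yc^{-1}\in p\qquad\text{for all }p\in S.
\end{equation}
In particular, $p\mapsto p*q$ is continuous. The map $\theta:S\to G/G^{00}$, sending $p$ to the coset of a realization of $p|_M$, is a continuous surjective homomorphism.

\begin{lemma}\label{lem: words}
Let $X\subseteq G$ be definable. Let $\Phi(\bar g,y)$ be a Boolean combination of conditions of the form
\[
Xy\in p_0*w_1(\bar g)*p_1*\dots*w_n(\bar g)*p_n,
\]
where the $p_i$ are in $S$ and the $w_i$ are group words. Then the set of tuples $\bar g$ from $\Gamma$ such that $\Phi(\bar g,y)$ holds for all $y\in G$ is externally definable in $M$, uniformly as the types $p_i$ vary.
\end{lemma}
\begin{proof}
Choose $a_n,\dots,a_0$ in this order, with $a_i$ realizing the $M$-invariant extension of $p_i$ to $\U a_{>i}$. For $\bar g$ in $\Gamma$ and $y\in G$, the displayed condition is equivalent to
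\[
a_0w_1(\bar g)a_1\cdots w_n(\bar g)a_n\in Xy .
\]
The latter is an externally definable relation on $\U$ in the variables $\bar g,y$. Apply Fact \ref{fac: Shelah} in $\U$ to quantify over $y$, and then restrict to $M$.
\end{proof}

Fix a minimal left ideal $\cI$ of $S$ and an idempotent $u\in\cI$. Then $\cI=S*u$ is closed, $p*u=p$ for all $p\in\cI$, and $K:=u*\cI$ is a group with identity $u$. We omit $*$ for products within $K$. The group $K$ carries the $\tau$-topology of Ellis, and \emph{all topological notions in $K$ refer to this topology}. We write $\overline K\subseteq\cI$ for the closure of $K$ in $S$, with the topology induced from $S$.

\begin{fact}\label{fac: Ellis}\leavevmode
\begin{enumerate}
\item \cite{CGK} $K$ is a compact Hausdorff topological group.
\item \cite{KPR} Given (1), the retraction $\rho:\overline K\to K$, $p\mapsto u*p$, is continuous.
\item \cite[Proposition 2.6]{HP} For every definable $Y\subseteq G$, the set $\{p\in S:Y\in u*p\}$ is constructible, i.e.\ a finite Boolean combination of closed sets.
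\end{enumerate}
\end{fact}

As $\theta(u)$ is the identity, $\theta$ maps $K=u*S*u$ onto $G/G^{00}$. It is continuous on $K$, because $\rho$ is a quotient map and $\theta\circ\rho=\theta$ on $\overline K$. We define
\[
f:\Gamma\to K,\qquad f(g):=u*g*u .
\]
Then $\theta(f(g))=gG^{00}$. For a definable $Y\subseteq G$, put $O_Y:=\{k\in K:Y\in k\}$. Let $\mu$ be the completed Haar probability measure on $K$.

\begin{lemma}\label{lem: O_Y}
Any two disjoint closed subsets of $K$ are separated by a set of the form $O_Y$. Every $O_Y$ is $\mu$-measurable.
\end{lemma}
\begin{proof}
The $\rho$-preimages of the two sets are disjoint and closed in $S$, so they are separated by a clopen set. This gives the first claim, since $\rho$ is the identity on $K$.

For the second (compare \cite{CGK}), lift $\mu$ to a regular Borel probability measure on $\overline K$. The set $\rho^{-1}(O_Y)$ is Borel by Fact \ref{fac: Ellis}(3). So it and its complement contain $\sigma$-compact sets of total measure $1$. Their images are $\sigma$-compact subsets of $O_Y$ and of $K\setminus O_Y$, of total $\mu$-measure $1$.
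\end{proof}

Finally, suppose that a Lie quotient $\pi:G\to L$ is given. Composing with $\theta$, we get a continuous surjection $\hat\pi:K\to L$ with $\hat\pi(f(g))=\pi(g)$. Choose neighborhoods $V_0\subseteq V_1$ of $1\in L$ and a definable set $X$ such that $V_1V_1^{-1}$ contains no non-trivial subgroup and $\pi^{-1}(V_0)\subseteq X\subseteq\pi^{-1}(V_1)$. Then
\begin{equation}\label{eq: X}
\hat\pi^{-1}(V_0)\subseteq O_X\subseteq\hat\pi^{-1}(V_1).
\end{equation}
We use this notation in the next two sections.

\section{Lie quotients are externally definable modulo the center}\label{sec: semisimple}

We begin with a standard observation on compact groups.

\begin{lemma}\label{lem: lift}
Let $\sigma:H\to L$ be a continuous surjection from a compact Hausdorff group onto a connected Lie group. Then every $l\in L$ has a preimage which commutes with all elements of $Z':=\sigma^{-1}(Z(L))$.
\end{lemma}
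\begin{proof}
Assume first that $H$ is a Lie group. Let $\mathfrak s$ be an $\Ad(H)$-invariant complement to $\ker d\sigma$ in the Lie algebra of $H$. Then $d\sigma$ maps $\mathfrak s$ isomorphically onto the Lie algebra of $L$. For $z\in Z'$ and $\xi\in\mathfrak s$ we have $\Ad(z)\xi\in\mathfrak s$ and
\[
d\sigma(\Ad(z)\xi)=\Ad(\sigma(z))\,d\sigma(\xi)=d\sigma(\xi).
\]
Hence $\Ad(z)\xi=\xi$, so $\exp(\xi)$ commutes with $Z'$. As $L$ is compact and connected, $l=\sigma(\exp\xi)$ for some $\xi\in\mathfrak s$.

In general, consider the closed normal subgroups $H'$ of $H$ such that $H'\leq\ker\sigma$ and $H/H'$ is a Lie group. By Peter--Weyl, they form a downward directed family with trivial intersection. By the first case, each of the closed sets $\{\lambda\in\sigma^{-1}(l):[\lambda,Z']\subseteq H'\}$ is non-empty. A point in their intersection is as required.
\end{proof}

For $p,q\in S$, write $p\equiv_X q$ if $Xy\in p\Leftrightarrow Xy\in q$ for all $y\in G$. The set $X$ determines $\pi$ only up to a fixed error, but on $K$ this error disappears.

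\begin{lemma}\label{lem: exact}
If $k,k'\in K$ and $k\equiv_X k'$, then $\hat\pi(k)=\hat\pi(k')$.
\end{lemma}
\begin{proof}
By \eqref{eq: right}, the relation $\equiv_X$ is preserved by multiplication on the right. So $n:=k(k')^{-1}$ satisfies $n\equiv_X u$, and then $n^{j+1}\equiv_X n^j$ for all $j\in\Z$. As $u\in O_X$, all powers of $n$ lie in $O_X$. By \eqref{eq: X}, the subgroup generated by $\hat\pi(n)$ is contained in $V_1$, so it is trivial.
\end{proof}

\begin{theorem}\label{thm: center}
For every Lie quotient $\pi:G\to L$, the subgroup $\pi^{-1}(Z(L^0))$ is externally definable. If $L^0$ is semisimple, then $\ker\pi$ is externally definable.
\end{theorem}
\begin{proof}
The subgroup $\pi^{-1}(L^0)$ is definable and of finite index. Replacing $G$ by it, we may assume that $L$ is connected. Put $H:=\pi^{-1}(Z(L))$. By Lemma \ref{lem: descent}, it suffices to show that $H\cap\Gamma$ is externally definable in $M$, for an arbitrary countable $M\prec\U$.

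By the descending chain condition on closed subgroups of $L$, there are $l_1,\dots,l_s\in L$ whose common centralizer is $Z(L)$. By Lemma \ref{lem: lift}, choose $\lambda_i\in K$ which maps to $l_i$ and commutes with $\hat\pi^{-1}(Z(L))$. We claim that, for $g\in\Gamma$,
\begin{equation}\label{eq: commutation}
g\in H\iff\bigwedge_{i\leq s}\ u*g*\lambda_i\equiv_X\lambda_i*g*u .
\end{equation}
Note that $u*g*\lambda_i=f(g)\lambda_i$ and $\lambda_i*g*u=\lambda_if(g)$. If $g\in H$, then $\hat\pi(f(g))\in Z(L)$, so these two types are equal. Conversely, assume the right-hand side of \eqref{eq: commutation}. Lemma \ref{lem: exact} gives $\pi(g)l_i=l_i\pi(g)$ for all $i$, so $g\in H$.

By Lemma \ref{lem: words}, the right-hand side of \eqref{eq: commutation} is an externally definable condition on $g$. This proves the first statement.

If $L^0$ is semisimple, then $Z(L^0)$ is finite. So $\ker\pi$ is the intersection of $H$ with a definable set.
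\end{proof}

\begin{corollary}\label{cor: field}\leavevmode
\begin{enumerate}
\item Let $\pi:G\to L$ be a Lie quotient with $L$ connected, simple and centerless. Then $\U^{\Sh}$ interprets the real field, and $\pi$ is definable in $\U^{\Sh}$ as a map onto a semialgebraic copy of $L$ over this field.
\item If $G^0/G^{00}$ is non-abelian, then $\U^{\Sh}$ interprets $(\R,+,\cdot)$.
\item If $T$ has near linear Zarankiewicz bounds in the sense of \cite{Wa}, then $G^0/G^{00}$ is abelian.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) By Theorem \ref{thm: center}, the group $L=G/\ker\pi$ is interpretable in $\U^{\Sh}$. By Nesin and Pillay \cite{NP}, the pure group $L$ interprets the real field and is definably isomorphic to a semialgebraic group over it.

(2) Some Lie quotient $L$ has $L^0$ non-abelian. Then $L^0$ has a simple centerless quotient, and (1) applies to the definable group $\pi^{-1}(L^0)$.

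(3) By \cite{Wa}, $T$ trace defines every structure interpretable in $\U^{\Sh}$, whereas a theory with near linear Zarankiewicz bounds does not trace define a ring of characteristic zero. Now use (2).
\end{proof}

\section{Groups with \texorpdfstring{$G^{00}=G^{000}$}{G00 = G000}}\label{sec: G-compact}

Commutation relations give no information about an abelian quotient. In this section we describe the kernel
\[
P:=\ker(\theta:K\to G/G^{00})
\]
directly. We keep the notation of Section \ref{sec: Ellis}, with $M$, $\pi$ and $X$ fixed.

\subsection{The defect of \texorpdfstring{$f$}{f}}

\begin{lemma}\label{lem: dense}
The set $f(\Gamma)$ is dense in $K$.
\end{lemma}
\begin{proof}
Let $V\subseteq K$ be open and non-empty. By Lemma \ref{lem: O_Y}, there are a non-empty open $V'$ and a definable $Y$ with $V'\subseteq O_Y\subseteq V$. The set $J:=\{p\in\cI:Y\in u*p\}$ is constructible in $\cI$.

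Cover $K$ by finitely many translates $V'k_j$. If $p\in\cI$ and $u*p\in V'k_j$, then $p*k_j^{-1}\in J$. So the sets $J*k_j$ cover $\cI$. Right multiplication by $k_j$ is a homeomorphism of $\cI$, and a constructible set with empty interior is nowhere dense. Hence $J$ has non-empty interior in $\cI$. As $\Gamma*u$ is dense in $\cI$, some $g*u$ lies in $J$. Then $f(g)\in O_Y\subseteq V$.
\end{proof}

Call $(k,k')\in K^2$ a \emph{defect pair} if it equals $(f(hh'),f(h)f(h'))$ or $(f(h)f(h'),f(hh'))$ for some $h,h'\in\Gamma$. Let
\[
C_0:=\{k(k')^{-1}:(k,k')\text{ is a defect pair}\},
\]
and let $C$ be the closure of $C_0$ in $K$. The set $C$ is symmetric and contains $u$. It is contained in $P$, since $\theta\circ f$ is a homomorphism.

\begin{proposition}\label{prop: bounded}
If $G^{00}=G^{000}$, then $P=C^m$ for some $m\geq1$.
\end{proposition}
\begin{proof}
Let $M'$ be a monster model of $\operatorname{Th}(M^{\Sh})$. For $a\in G(M')$, we view its type over $M^{\Sh}$ as an ultrafilter $t_a$ on the externally definable subsets of $\Gamma$.

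Each set $f^{-1}(O_Y)$ is externally definable, as in the proof of Lemma \ref{lem: words}. So by Lemma \ref{lem: O_Y}, the $f$-preimages of disjoint closed subsets of $K$ are separated by an externally definable set. It follows that $f$ has a limit along $t_a$, which we denote by $F(a)\in K$. We note three properties of the map $F:G(M')\to K$.
\begin{enumerate}
\item[(a)] $F$ is onto. This follows from Lemma \ref{lem: dense} and saturation of $M'$.
\item[(b)] $\theta(F(a))=aG^{00}$. Indeed, both sides are the limit of $gG^{00}$ along $t_a$.
\item[(c)] $F(ab)\in C\cdot F(a)F(b)$. To see this, take any neighborhoods of $F(a)$, $F(b)$ and $F(ab)$. They contain the $f$-images of some sets $Z_1\in t_a$, $Z_2\in t_b$ and $Z_3\in t_{ab}$. As $M^{\Sh}\prec M'$, there are $h\in Z_1$ and $h'\in Z_2$ with $hh'\in Z_3$. So $F(ab)(F(a)F(b))^{-1}$ is in the closure of $C_0$.
\end{enumerate}

Let $D:=\{ab^{-1}:a,b\in G(M'),\ t_a=t_b\}$. This set is symmetric. The subgroup it generates has bounded index and is invariant over $M^{\Sh}$. By Fact \ref{fac: components} and the hypothesis, this subgroup contains $G^{00}(M')$.

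If $d=ab^{-1}$ with $t_a=t_b$, then by (c)
\[
F(b)=F(a)=F(db)\in C\cdot F(d)F(b),
\]
so $F(d)\in C$. By (c) and induction, $F$ maps every product of elements of $D$ into $\bigcup_nC^n$. By (a) and (b), $P=F(G^{00}(M'))$. Hence $P=\bigcup_nC^n$.

By the Baire category theorem, one of the compact sets $C^n$ has non-empty interior in $P$. Finitely many of its translates cover $P$, so $P=C^m$ for some $m$.
\end{proof}

\subsection{Uniformly definable neighborhoods}

To use Proposition \ref{prop: bounded}, we have to pass from $C_0$ to its closure with a single formula. Let
\[
\cO:=\{O_{Xy}:y\in G\},\qquad
N:=\{k\in K:\mu(O\triangle k^{-1}O)=0\text{ for all }O\in\cO\}.
\]
By \eqref{eq: right}, the family $\cO$ is closed under right translation by elements of $K$. Since translation is continuous in $L^1(\mu)$, $N$ is a closed subgroup of $K$.

By \eqref{eq: X}, $\mu(O_X)>0$. So for $k\in N$ the sets $O_X$ and $k^{-1}O_X$ meet, which gives $\hat\pi(k)\in V_1V_1^{-1}$. As $\hat\pi(N)$ is a subgroup, we conclude that
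\begin{equation}\label{eq: N}
N\leq\ker\hat\pi .
\end{equation}

Let $r$ be given by Fact \ref{fac: VC} for the formula $x\in Xy$ and $\varepsilon=1/10$. For $\bar q\in\cI^r$, $k\in K$ and $y\in G$, put
\[
n_{\bar q}(k,y):=\#\{i\leq r:Xy\in q_i*k\},
\]
and let
\[
B_{\bar q}:=\{k\in K:|n_{\bar q}(k,y)-n_{\bar q}(u,y)|\leq r/2\text{ for all }y\in G\}.
\]
Applying \eqref{eq: right} to right multiplication by $k_2$ and by $k_2^{-1}$, we get
\begin{equation}\label{eq: B}
k_1k_2^{-1}\in B_{\bar q}\iff|n_{\bar q}(k_1,y)-n_{\bar q}(k_2,y)|\leq r/2\text{ for all }y\in G.
\end{equation}
The point of the next lemma is that $r$ does not depend on $V$.

\begin{lemma}\label{lem: basis}
For every open $V\supseteq N$ there is $\bar q\in\cI^r$ such that $B_{\bar q}$ is contained in $V$ and contains an open neighborhood of $N$.
\end{lemma}
\begin{proof}
For each $O\in\cO$, the function $k\mapsto\mu(O\triangle k^{-1}O)$ is continuous. By compactness of $K\setminus V$, there are $O_1,\dots,O_s\in\cO$ and $\delta>0$ such that every $k\notin V$ satisfies $\mu(O_j\triangle k^{-1}O_j)>\delta$ for some $j$.

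Let $W$ be a conjugation-invariant open neighborhood of $u$, and let $\nu$ be the normalized restriction of $\mu$ to $W$. Put $\phi_j(w):=\nu(O_jw^{-1})$ for $w\in K$. As $W$ shrinks, $\phi_j$ tends to $1_{O_j}$ in $L^1(\mu)$. Fix $W$ so that $\|\phi_j-1_{O_j}\|_1<\delta/40$ for all $j$, and define
\[
d(k):=\sup_{O\in\cO}|\nu(Ok^{-1})-\nu(O)| .
\]

The function $d$ is continuous, because $|d(k)-d(k')|\leq\mu(Wk\triangle Wk')/\mu(W)$. It vanishes on $N$. Indeed, for $k\in N$, conjugation invariance of $\nu$ and absolute continuity give $\nu(Ok^{-1})=\nu(k^{-1}O)=\nu(O)$.

Next we show that $d(k)\geq9/10$ for $k\notin V$. Choose $j$ as above. The set where $|\phi_j-1_{O_j}|>1/20$ has measure less than $\delta/2$. So there is $w\in O_j\triangle k^{-1}O_j$ such that neither $w$ nor $kw$ lies in this set. Exactly one of $w$ and $kw$ is in $O_j$. Thus, for $O:=O_jw^{-1}\in\cO$,
\[
|\nu(Ok^{-1})-\nu(O)|=|\phi_j(kw)-\phi_j(w)|\geq9/10 .
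\]

Finally, $Y\mapsto\nu(O_Y)$ is a global Keisler measure on $G$, with support contained in $\overline K\subseteq\cI$. Let $\bar q$ be given for it by Fact \ref{fac: VC}. Given $k\in K$ and $y\in G$, choose $c$ as in \eqref{eq: right} for $k$ and $Xy$. Then $O_{Xy}k^{-1}=O_{Xyc^{-1}}$, and $n_{\bar q}(k,y)$ is the number of $i$ with $Xyc^{-1}\in q_i$. Therefore
\[
\big|\nu(O_{Xy}k^{-1})-n_{\bar q}(k,y)/r\big|\leq1/10 .
\]
It follows that $\{k:d(k)<3/10\}\subseteq B_{\bar q}\subseteq\{k:d(k)\leq7/10\}\subseteq V$.
\end{proof}

\subsection{External definability of the local components}

\begin{theorem}\label{thm: G-compact}
Assume that $G^{00}=G^{000}$. Then for every Lie quotient $\pi:G\to L$ there is an externally definable subgroup $E$ with $G^{00}\leq E\leq\ker\pi$.
\end{theorem}
\begin{proof}
Fix a countable $M\prec\U$, and let
\[
E_M:=f^{-1}(NP)=\{g\in\Gamma:gG^{00}\in\theta(N)\}.
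\]
This is a subgroup of $\Gamma$ containing $G^{00}\cap\Gamma$, and it is contained in $\ker\pi$ by \eqref{eq: N}. By Lemma \ref{lem: descent}, it suffices to show that $E_M$ is externally definable in $M$.

For $\bar q\in\cI^r$, define a binary relation on $\Gamma$ by
\[
R_{\bar q}(g,g')\ :\iff\ f(g')\in B_{\bar q}\,f(g)\,C_0 .
\]
Equivalently, $(f(g')k')(f(g)k)^{-1}\in B_{\bar q}$ for some defect pair $(k,k')$. Suppose that $(k,k')$ comes from $h,h'\in\Gamma$. By \eqref{eq: B}, the last membership is then a condition on $(g,g',h,h')$ of the form considered in Lemma \ref{lem: words}. Quantifying over $h,h'$ by Fact \ref{fac: Shelah}, we see that the relations $R_{\bar q}$ are externally definable in $M$, uniformly in $\bar q$.

Let $m$ be given by Proposition \ref{prop: bounded}. Let $E_{\bar q}$ be the set of $g\in\Gamma$ for which there are $1=g_0,g_1,\dots,g_m=g$ in $\Gamma$ with $R_{\bar q}(g_{j-1},g_j)$ for all $1\leq j\leq m$. These sets are also uniformly externally definable. So it is enough to prove the following: for every finite $A\subseteq\Gamma\setminus E_M$, some $E_{\bar q}$ contains $E_M$ and is disjoint from $A$.

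The compact set $f(A)P$ is disjoint from the compact subgroup $N$. Choose an open $V\supseteq N$ with $V^m\cap f(A)P=\emptyset$, and let $\bar q$ be given by Lemma \ref{lem: basis}. If $g\in E_{\bar q}$, then $f(g)\in B_{\bar q}^m\,C_0^m\subseteq V^mP$. Hence $g\notin A$.

Now let $g\in E_M$, and write $f(g)=nc_1\cdots c_m$ with $n\in N$ and $c_j\in C$. Put $g_0:=1$ and $g_m:=g$. For $0<j<m$, use Lemma \ref{lem: dense} to choose $g_j\in\Gamma$ with $f(g_j)$ close to $nc_1\cdots c_j$. Choose also $c_j'\in C_0$ close to $c_j$. Then the element
\[
f(g_j)\,(c_j')^{-1}f(g_{j-1})^{-1}
\]
is close to $n$ for $j=1$, and close to $u$ for $j>1$. Since $B_{\bar q}$ contains an open neighborhood of $N$, all of these elements lie in $B_{\bar q}$ once the approximations are good enough. So $g\in E_{\bar q}$.
\end{proof}

\begin{corollary}\label{cor: Gext}\leavevmode
\begin{enumerate}
\item $G^{\ext}/G^{00}$ is contained in the center of $G^0/G^{00}$.
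\item If $G^{00}=G^{000}$, then $G^{\ext}=G^{00}$.
\item Assume that $G/G^{00}$ is a Lie group. If its identity component is semisimple, or if $G^{00}=G^{000}$, then $G^{00}$ is externally definable and $(\U,G^{00})$ is NIP.
\end{enumerate}
\end{corollary}
\begin{proof}
The group $G^0/G^{00}$ is the inverse limit of the groups $L^0$, as $L$ ranges over the Lie quotients. So (1) follows from Theorem \ref{thm: center}, and (2) from Theorem \ref{thm: G-compact}. For (3), apply these theorems with $L=G/G^{00}$, and recall that $\U^{\Sh}$ is NIP.
\end{proof}

\section{Failure of external definability and of NIP}\label{sec: examples}

\subsection{Twisted central extensions}

We vary the construction used by Conversano and Pillay \cite{CP} to separate $G^{00}$ from $G^{000}$. They twist $\SL_2$ by an element generating a dense subgroup of a circle. We use an element of a two-dimensional torus which generates a dense subgroup of a \emph{non-definable} circle.

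As in \cite{CP}, the universal cover of $\SL_2(\R)$ is the central extension of $\SL_2(\R)$ by $\Z$ given by a normalized $2$-cocycle $h$ with finite image and semialgebraic fibers.

Let $\U$ be a saturated elementary extension of an $o$-minimal structure containing one or two definable copies of the real field, and let $R$ be the extension of the first copy. Let $A$, written additively, be a product of two groups, each of which is $\operatorname{SO}_2$ or $([0,1),+\bmod 1)$ in one of these fields. The standard part map $\st:A\to A(\R)$ identifies $A/A^{00}$ with the real torus $A(\R)$ \cite{Pi}. For $a\in A(\R)$, let $G_a$ be the definable group $A\times\SL_2(R)$ with multiplication
\[
(x,g)(x',g')=(x+x'+h(g,g')a,\ gg').
\]
We identify $A$ with the central subgroup $A\times\{1\}$. Let $N_a$ be the closure of $\Z a$ in $A(\R)$.

\begin{lemma}\label{lem: twist}
We have $G_a=A\cdot G_a^{00}$ and $G_a^{00}\cap A=\st^{-1}(N_a)$. In particular, $G_a/G_a^{00}\cong A(\R)/N_a$.
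\end{lemma}
\begin{proof}
The image of $G_a^{00}$ in $\SL_2(R)$ is a normal subgroup of bounded index, so it is all of $\SL_2(R)$. Hence $G_a=A\cdot G_a^{00}$, and $G_a/G_a^{00}$ is abelian.

The map $(n,g)\mapsto(na,g)$ is a homomorphism from the universal cover of $\SL_2(\R)$ to $G_a$. This cover is a perfect group, so its image lies in $G_a^{00}$. In particular $a\in G_a^{00}$. The subgroup $G_a^{00}\cap A$ is type-definable and contains $A^{00}$, so it contains $\st^{-1}(N_a)$.

For the other inclusion, $(x,g)\mapsto\st(x)+N_a$ is a homomorphism on $G_a$ whose kernel is type-definable and of bounded index.
\end{proof}

\begin{theorem}\label{thm: RCF}
There is a group $G$ definable in a real closed field such that $G/G^{00}$ is a circle and no proper externally definable subgroup of $G$ contains $G^{00}$.
\end{theorem}
\begin{proof}
Let $A:=[0,1)\times\operatorname{SO}_2(R)$, let $a:=(\alpha,e^{2\pi i\alpha})$ with $\alpha\in(0,1)$ irrational, and put $G:=G_a$. Then $N_a$ is the graph of $t\mapsto e^{2\pi it}$. It is a circle, and it is not semialgebraic. By Lemma \ref{lem: twist}, $G/G^{00}$ is a circle.

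Let $E\geq G^{00}$ be an externally definable subgroup. Then $E\cap A(\R)$ is externally definable in the real field, hence semialgebraic by \cite{MS}. So it is a closed subgroup of $A(\R)$ whose identity component is semialgebraic. This component contains $N_a$ and cannot equal it, so it is the whole two-dimensional torus $A(\R)$. Therefore $E\supseteq A(\R)\cdot G^{00}=G$.
\end{proof}

Thus no local version of $G^{00}$, other than $G$ itself, is externally definable for this group.

\begin{remark}
The same argument shows that the kernel of the Lie quotient $A\to A(\R)/N_a$ is not externally definable, although $A^{00}=A^{000}$. So one cannot require $E=\ker\pi$ in Theorem \ref{thm: G-compact}.
\end{remark}

\subsection{Naming \texorpdfstring{$G^{00}$}{G00}}

In the next example, $G^{00}$ identifies the standard parts of two incompatible $o$-minimal structures.

\begin{theorem}\label{thm: o-min IP}
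There is a group $G$ definable in an $o$-minimal structure $\U$ such that $G/G^{00}$ is a circle and $(\U,G^{00})$ interprets $(\R,+,\cdot,\Z)$.
\end{theorem}
\begin{proof}
Consider the smooth function $s(t):=e^{-1/t^2}\sin(\pi/t)$, with $s(0)=0$. By Rolin, Speissegger and Wilkie \cite{RSW}, its restriction to $[-1,1]$ can be written as $s_1-s_2$, where each $s_i$ is smooth and each structure $\mathcal R_i:=(\R,<,+,\cdot,s_i)$ is $o$-minimal. Multiplying all three functions by a small rational number, we may assume that $|s_i|<1/4$.

Place $\mathcal R_1$ and $\mathcal R_2$ one after the other, separated by a point and with no further relations between them. The resulting structure is $o$-minimal. Let $\U$ be a saturated elementary extension of it, with fields $R_1$ and $R_2$.

Let $A_i$ be the group $[0,1)$ in $R_i$, and let $A:=A_1\times A_2$. Put $a:=(\alpha,\alpha)$ with $\alpha\in(0,1)$ irrational, and $G:=G_a$. Then $N_a$ is the diagonal of $A(\R)$. By Lemma \ref{lem: twist}, $G/G^{00}$ is a circle, and the relation
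\[
x\approx y\ :\iff\ \st(x)\equiv\st(y)\pmod 1\qquad(x\in A_1,\ y\in A_2)
\]
is definable in $(\U,G^{00})$.

The elements $x<1/2$ of $A_1$ with $x\approx0$ are the non-negative infinitesimals of $R_1$. So the ideal of infinitesimals and the ring of finite elements of $R_1$ are definable, and the residue field $\R$ is interpretable. For $x\in A_1$ with $\st(x)\in(0,1)$, the formula
\[
\exists y\in A_2\ \big(x\approx y\ \wedge\ \tfrac12+s_1(x)\approx\tfrac12+s_2(y)\big)
\]
holds if and only if $s(\st(x))=0$. Hence $\{1/n:n\geq2\}$ is definable in the residue field, and so is $\Z$.
\end{proof}

Our last example shows that the Lie hypothesis in Corollary \ref{cor: Gext}(3) is needed even for the preservation of NIP.

\begin{theorem}\label{thm: stable IP}
There is a superstable expansion $\U$ of an abelian group $G$ such that $(\U,G^{00})$ has IP.
\end{theorem}
\begin{proof}
Put a random graph on $\omega$, and let $e_i$ be the unit vectors in $\mathbb F_2^\omega$. Let $\Omega\subseteq\mathbb F_2^\omega$ consist of $0$, all the $e_i$, and the sums $e_i+e_j$ for which $ij$ is an edge. This set is closed.

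Let $V$ be an $\mathbb F_2$-vector space with basis $I\sqcup I'$, where $I'$ is infinite. Let $\chi=(\chi_n)_{n<\omega}:V\to\mathbb F_2^\omega$ be a linear map which sends $I$ onto $\Omega$ and vanishes on $I'$. Let $\U$ be a monster model of the theory of $(V,+,I,(\ker\chi_n)_{n<\omega})$, and let $G$ be its additive group. The map $\chi$ extends to $G$, and $\chi(I(\U))=\Omega$ because $\Omega$ is closed.

Fix a small $M\prec\U$, and let $W$ be the span of $M\cup I(\U)$. By saturation, $W$ has infinite codimension in $G$. The set $I(\U)\setminus M$ is linearly independent over $M$, since distinct elements of $I(\U)$ are algebraic over their sum.

Suppose that $\chi(x)=\chi(x')$, and that $\lambda$ is a linear functional on $G$ vanishing on $M$ with $\lambda(x)=\lambda(x')=1$. Then
\[
v\mapsto v+\lambda(v)(x+x')
\]
is a linear involution which fixes $M$, preserves $\chi$, and exchanges $x$ and $x'$. In each of the following two cases, $\lambda$ can be chosen so that this map preserves $I(\U)$, and is therefore an automorphism.
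\begin{itemize}
\item If $x,x'\notin W$, take $\lambda$ vanishing on $W$.
\item If $x,x'\in I(\U)\setminus M$, take $\lambda$ vanishing on the other elements of $I(\U)$.
\end{itemize}
So the type over $M$ of an element outside $W$ is determined by its image under $\chi$. The type of an element $m+x_1+\dots+x_k$ of $W$, with $m\in M$ and distinct $x_i\in I(\U)\setminus M$, is determined by $m$ and the $\chi(x_i)$. This gives at most $|M|+2^{\aleph_0}$ types, so the theory is superstable.

Given $d\in\ker\chi$, choose $x$ with $x,x+d\notin W$. These two elements have the same type over $M$, so $d\in G^{00}$. As $\ker\chi$ is type-definable and of bounded index, $G^{00}=\ker\chi$.

Finally, choose $v_i\in G$ with $\chi(v_i)=e_i$. For $i\neq j$, we have $v_i+v_j\in I(\U)+G^{00}$ if and only if $ij$ is an edge. So the formula $x+y\in I+G^{00}$ has IP.
\end{proof}

\section{Some further remarks}\label{sec: further}

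\begin{proposition}
Theorems \ref{thm: center} and \ref{thm: G-compact}, and hence their corollaries, hold in a language of any size.
\end{proposition}
\begin{proof}
Let $\pi:G\to L$ be a Lie quotient. Since $L$ is second countable, after naming countably many parameters we can find a countable $\cL_0\subseteq\cL$ in which $G$ is definable and $\pi$ is a Lie quotient. Sets externally definable in a reduct are externally definable, so Theorem \ref{thm: center} follows. For Theorem \ref{thm: G-compact}, it suffices to enlarge $\cL_0$ to a countable language in which $G^{00}=G^{000}$ still holds.

For $\cL_0\subseteq\cL'\subseteq\cL$, let $D_{\cL'}$ be the set of all $ab^{-1}$ such that $a,b\in G$ begin an $\cL'$-indiscernible sequence. This set is $\cL'$-type-definable and generates $G^{000}$ in the sense of $\cL'$ \cite{Gi}. By hypothesis, the group generated by $D_\cL$ is type-definable. So $D_\cL^{k+1}\subseteq D_\cL^k$ for some $k$, by Newelski \cite{Ne03}.

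The set $D_\cL$ is the directed intersection of the sets $D_{\cL'}$ with $\cL'$ countable. By compactness, we can choose countable $\cL_0\subseteq\cL_1\subseteq\cdots$ with $D_{\cL_{n+1}}^{k+1}\subseteq D_{\cL_n}^k$ for all $n$. For $\cL':=\bigcup_n\cL_n$, compactness gives $D_{\cL'}^{k+1}\subseteq D_{\cL'}^k$. So in the language $\cL'$ the group $G^{000}$ is type-definable, and hence equals $G^{00}$.
\end{proof}

The proof of Theorem \ref{thm: o-min IP} uses two orthogonal fields, and we do not know whether this can be avoided.

\begin{question}
Let $G$ be definable in an $o$-minimal expansion $\U$ of a real closed field. Is $(\U,G^{00})$ NIP?
\end{question}

By Corollary \ref{cor: Gext}(3), a counterexample would need $G^{00}\neq G^{000}$, and $G^0/G^{00}$ would have to have infinite center.

\end{document}
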